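\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CRN}{\mathrm{R}^{\mathrm{c}}}
\newcommand{\ARN}{\mathrm{R}^{\mathrm{a}}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cost}{cost}

\title{Exact Ramsey Numbers for Alternating Multilinear Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

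\begin{document}
\maketitle

\begin{abstract}
Qiao (\emph{Discrete Analysis}, 2023) proved that an alternating bilinear map on a space of dimension $st^4$ has a totally-isotropic space of dimension $s$ or a complete space of dimension $t$. Work of Chen and Ye has since shown that the threshold has order $st^2$. We determine it exactly over algebraically closed fields: for all $s,t\geq 2$ it equals
\[
s+\lceil (s-1)(t-2)(t+1)/4\rceil .
\]
Over an arbitrary field we show that it is at most $(s-1)\binom t2+1$, and that it agrees with the corresponding Tur\'an-type threshold up to a factor $1+O(1/s)$.

For alternating $\ell$-linear maps with $\ell\geq3$ fixed, we obtain the exact threshold over algebraically closed fields for all but finitely many pairs $(s,t)$, and the upper bound $s+\binom t\ell\binom{s-1}{\ell-1}$ over every field.
\end{abstract}

\section{Introduction}\label{sec:intro}

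We determine the Ramsey numbers of alternating bilinear maps over algebraically closed fields, and reduce them to a Tur\'an-type problem, up to a small error, over all other fields.

Let $V$ be an $n$-dimensional vector space over a field $\F$, and let $\Lambda^\ell(V)$ be the space of alternating $\ell$-linear forms on $V$. Given subspaces $\cA\leq\Lambda^\ell(V)$ and $W\leq V$, write $\cA|_W$ for the space of restrictions to $W$ of the forms in $\cA$. Call $W$ \emph{totally isotropic} if $\cA|_W=0$, and \emph{complete} if $\cA|_W=\Lambda^\ell(W)$. For $s,t\geq\ell\geq2$, the \emph{Ramsey number} $\CRN_\F(s,t,\ell)$ is the least $n$ for which every $\cA$ has a totally-isotropic $s$-space or a complete $t$-space. The main theorem of Qiao \cite{Qia23} is the bound $\CRN_\F(s,t,2)\leq st^4$.

The \emph{Feldman--Propp number} $\FP_\F(s,k,\ell)$ is the least $n$ for which every $\cA$ with $\dim\cA\leq k$ has a totally-isotropic $s$-space. (Our first argument is larger by one than in \cite{Qia23}.) It is the linear analogue of the threshold in Tur\'an's problem. A space of forms of dimension less than $\binom t\ell$ has no complete $t$-space, so
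\begin{equation}\label{eq:lower}
\CRN_\F(s,t,\ell)\geq\FP_\F\Big(s,\binom t\ell-1,\ell\Big).
\end{equation}
Our results say that little or nothing is lost in this inequality.

\begin{theorem}\label{thm:main}
Let $\F$ be a field, $s,t\geq2$, and $m=\binom t2-1$.
\begin{enumerate}
\item[(1)] If $\F$ is algebraically closed, then
\[
\CRN_\F(s,t,2)=\FP_\F(s,m,2)=s+\Big\lceil\frac{(s-1)(t-2)(t+1)}4\Big\rceil .
\]
\item[(2)] For every $\F$, we have $0\leq\CRN_\F(s,t,2)-\FP_\F(s,m,2)\leq2t(t-2)$. If $\F$ is infinite, the difference is at most $2(t-2)$.
\item[(3)] For every $\F$, we have $\CRN_\F(s,t,2)\leq(s-1)\binom t2+1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:multi}
Let $\F$ be a field, $s,t\geq\ell\geq3$, and $m=\binom t\ell-1$.
\begin{enumerate}
\item[(1)] Suppose that $\F$ is algebraically closed, and that $t>2\ell^3$ or $s\geq2(2\ell)^\ell m$. Then
\[
\CRN_\F(s,t,\ell)=\FP_\F(s,m,\ell)=s+\Big\lceil\frac ms\binom s\ell\Big\rceil .
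\]
For each $\ell$, this covers all but finitely many pairs $(s,t)$.
\item[(2)] For every $\F$, we have $\CRN_\F(s,t,\ell)\leq s+\binom t\ell\binom{s-1}{\ell-1}$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prel} collects the tools, and Sections~\ref{sec:bilinear} and~\ref{sec:multi} contain the two proofs. Consequences for $p$-groups and Grassmannians are in Section~\ref{sec:app}, and Section~\ref{sec:disc} describes what remains open.

The closest earlier work is by Chen and Ye \cite{CY25}. They proved Qiao's conjecture that $\CRN_\F(s,t,\ell)$ is finite. They also showed that it has order $s^{\ell-1}t^\ell$ over any field where the partition rank of a tensor is bounded linearly by its geometric rank. Such bounds are now available for $\ell=2$ over all fields \cite{AKZ21,CM22,Che26}, and for all $\ell$ over, among others, algebraically closed fields \cite{CM23} and finite fields \cite{CY26b}. So the order of magnitude was known in these cases, and our contribution is the exact value, or a better constant. The argument of \cite{CY25} loses a factor in comparing the two ranks, and then a factor of about $\ell$ in constructing a totally-isotropic space greedily. Theorems~\ref{thm:main}(3) and~\ref{thm:multi}(2) avoid the first loss over every field, and the exact formulas avoid both. The value of $\FP_\F$ over algebraically closed fields is due to Buhler, Gupta, and Harris \cite{BGH87} and to Chen, Xu, and Ye \cite{CXY26}. In part (1) of each theorem, the new statement is the first equality.

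The main new idea is to study the variety of those forms in $\cA$ that vanish on a general $t$-space, and to split $\cA$ along a tangent space of that variety. We combine this with several known techniques. Tangent spaces to varieties of low-rank matrices go back to Flanders \cite{Fla62} and were applied to tensor ranks in \cite{AKZ21,CM22}. Lemma~\ref{lem:degree} is an argument from the theory of locally linearly dependent operators \cite{BS99,MS02}, which we feed into the greedy procedure of \cite[Lemma 3.1]{Qia23}. Lemma~\ref{lem:iso} adapts Lovett's proof that multilinear varieties are positively correlated \cite{Lov19}. Lemma~\ref{lem:diff} differentiates a rational identity in the manner of \cite{CM23,MZ26}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $[t]=\{1,\dots,t\}$, and $\binom{[t]}\ell$ for the family of its $\ell$-subsets. For $w=(w_1,\dots,w_t)\in V^t$ and $S\subseteq[t]$, $w_S$ is the subsequence indexed by $S$. Throughout,
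\[
m=\binom t\ell-1,\qquad B=\binom{s-1}{\ell-1}=\frac\ell s\binom s\ell .
\]
Counting the sets that differ from $[\ell]$ in one element gives $m\geq\ell(t-\ell)$. Hence
\begin{equation}\label{eq:ngeqt}
s+\lceil mB/\ell\rceil\geq t .
\end{equation}
Varieties are taken over the algebraic closure $\overline\F$, and a bar over a vector space denotes extension of scalars to $\overline\F$.

\subsection{Spaces of forms and multilinear maps}
A space $\cA\leq\Lambda^\ell(V)$ gives an alternating map $\phi=\phi_\cA:V^\ell\to U:=\cA^*$ by evaluation. Conversely, the coordinates of an alternating map span a space of forms. We use both descriptions. A tuple $w\in V^t$ is a basis of a complete space if and only if the vectors $\phi(w_S)$, $S\in\binom{[t]}\ell$, are linearly independent. Subspaces of complete spaces are complete. We put
\[
X_j(\phi)=\Big\{w\in V^j\ \Big|\ \phi(w_S)=0\text{ for all }S\in\tbinom{[j]}\ell\Big\},
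\]
and use the same notation for a single form. These are the $j$-tuples with totally-isotropic span.

\subsection{The Tur\'an problem}
The next result is proved in \cite{BGH87} for $\ell=2$ in characteristic other than $2$, and in \cite[Theorem 1.2(a)]{CXY26} in general. The case $k=0$ is trivial.

\begin{theorem}[\cite{BGH87,CXY26}]\label{thm:turan}
If $\F$ is algebraically closed, $s\geq\ell\geq2$, and $k=0$ or $k\geq2$, then $\FP_\F(s,k,\ell)=s+\lceil kB/\ell\rceil$.
\end{theorem}

Over every field, the standard counting argument \cite{Ols78,BGH87,FP92} gives
\begin{equation}\label{eq:count}
\FP_\F(s,k,\ell)\geq s-1+\lceil kB/\ell\rceil .
\end{equation}
Indeed, let $n=s-2+\lceil kB/\ell\rceil$. We may assume $n\geq s$, and we have $s(n-s)\leq k\binom s\ell-2$. Over $\F_q$ there are fewer than $4q^{s(n-s)}$ subspaces of dimension $s$, so $k$ random forms have on average fewer than one common totally-isotropic $s$-space. Over an infinite field, the $k$-tuples of forms having such a space lie in a proper closed subset.

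\subsection{Matrices of maximal rank}

\begin{observation}[cf.\ \cite{Fla62}]\label{obs:tangent}
Let $C$ be a variety of matrices, and let $M\in C$ have the largest rank occurring in $C$. Then every $M'$ in the Zariski tangent space $T_MC$ maps $\ker M$ into $\im M$.
\end{observation}
\begin{proof}
Choose bases with $M=\left[\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right]$. For $i,j>r$, the minor with rows $[r]\cup\{i\}$ and columns $[r]\cup\{j\}$ vanishes on $C$. Its derivative at $M$ in the direction $M'$ is $M'(i,j)$.
\end{proof}

\subsection{Dimensions of sets}\label{subsec:dim}
This subsection is needed only from Section~\ref{sec:multi} on. For an arbitrary subset $X\subseteq\F^k$, let $\dim X$ be $\log_q|X|$ if $\F=\F_q$, and the dimension of the Zariski closure of $X$ if $\F$ is infinite. Put $\dim\emptyset=-\infty$. In both cases the following hold.
\begin{enumerate}
\item[(D1)] The function $\dim$ is monotone, is additive on products, does not increase under polynomial maps, and takes the usual value on affine subspaces.
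\item[(D2)] Let $X=\bigcup_iX_i$ and $\Omega=\bigsqcup_i\Omega_i$ be finite unions, the second one disjoint. If $\dim X_i\leq\dim\Omega_i+d$ for all $i$, then $\dim X\leq\dim\Omega+d$.
\item[(D3)] Let $X\subseteq Y\times\F^a$ and $X'\subseteq Y\times\F^{a'}$ be the solution sets of two linear systems, possibly inhomogeneous, whose coefficients are polynomials in $y\in Y\subseteq\F^k$. If the fibres satisfy $\dim X_y\leq\dim X'_y+d$ for all $y\in Y$, then $\dim X\leq\dim X'+d$.
\end{enumerate}
Only (D3) over an infinite field needs an argument. Split $Y$ into finitely many pieces $Y_i$ according to which minors of the two augmented matrices vanish. The part of $X$ over $Y_i$ is either empty, or is identified with some $Y_i\times\F^e$ by Cramer's rule, through rational maps regular on these sets. The same holds for $X'$, and we compare piece by piece.

Let $\Pi_k$ be the set of non-zero vectors in $\F^k$ whose first non-zero coordinate is $1$. Then $\dim\Pi_k<k$, and $\dim\Pi_k=k-1$ if $\F$ is infinite.

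For a multilinear map $\psi$ on $V^k$, let $Z(\psi)\subseteq V^k$ be its zero set, and put
\[
g(\psi)=kn-\dim Z(\psi).
\]
This is the analytic rank \cite{GW11} if $\F$ is finite, and the geometric rank \cite{KMZ23} if $\F$ is algebraically closed. Multilinear varieties and analytic rank over general infinite fields are studied in \cite{CY26a}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:bilinear}

\subsection{Proof outline}
By (\ref{eq:lower}) and Theorem~\ref{thm:turan}, only the upper bounds need proof. So we assume that $\cA$ has no complete $t$-space, and look for a totally-isotropic $s$-space.
\begin{description}
\item[Step 1] constructs a variety $C$ of forms in $\cA$. Either $C$ has small codimension, or its members have unusually many totally-isotropic $t$-spaces.
\item[Step 2] restricts $\cA$ to the radical of a general member of $C$. This loses $2b$ dimensions, for some $b\leq t-2$, and leaves fewer than $\binom{t-b}2$ independent forms.
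\item[Step 3] checks that the saving in forms pays for the lost dimensions. This gives part (1), and part (2) for infinite fields.
\item[Step 4] proves part (2) for arbitrary fields by a perturbation argument.
\item[Step 5] finds a vector of small degree, and deduces part (3).
\end{description}

\subsection{Step 1}\label{subsec:incidence}
We carry out this step for every $\ell\geq2$, since it is used again in Section~\ref{sec:multi}. Let $\F$ be infinite, let $n\geq t$, and suppose that $\cA\leq\Lambda^\ell(V)$ has no complete $t$-space. For $w\in\overline V^t$, let $\cA_w$ be the kernel of the map
\[
\overline\cA\to\overline\F^{\binom t\ell},\qquad f\mapsto(f(w_S))_S .
\]
Let $r$ be the largest rank of these maps. It is attained at an $\F$-point, because $\F$-points are dense, so $r\leq m$. Let $O\subseteq\overline V^t$ be the dense open set of linearly independent tuples at which the rank is $r$.

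\begin{lemma}\label{lem:incidence}
There are an integer $0\leq c\leq m$ and an irreducible closed subvariety $C\subseteq\overline\cA$, with dense $\F$-points, such that:
\begin{enumerate}
\item[(a)] $\codim C\leq m-c$;
\item[(b)] for all $f$ in a dense open subset of $C$, the variety $X_t(f)\subseteq\overline V^t$ has an irreducible component of codimension $c$ that contains a linearly independent tuple.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $I=\{(w,f)\mid w\in O,\ f\in\cA_w\}$ is a vector bundle over $O$. It is therefore irreducible of dimension $nt+\dim\cA-r$. On the open set where a fixed $r\times r$ minor is non-zero, it has a trivialisation defined over $\F$, so its $\F$-points are dense.

Let $C$ be the closure of the image of $I$ in $\overline\cA$, and let $c=r-\codim C$. Then (a) holds and $c\leq m$. The fibre of $I$ over a general $f\in C$ is non-empty of pure dimension $\dim I-\dim C=nt-c$. This fibre is the open subset $O\cap X_t(f)$ of $X_t(f)$, which gives (b) and $c\geq0$.
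\end{proof}

\subsection{Step 2}
For the rest of this section, $\ell=2$.

\begin{lemma}\label{lem:structure}
Let $\F$ be infinite, let $n\geq t$, and suppose that $\cA\leq\Lambda^2(V)$ has no complete $t$-space. Then there are $0\leq b\leq t-2$ and $V'\leq V$ such that
\[
\dim V'=n-2b\geq t-b\qquad\text{and}\qquad\dim(\cA|_{V'})\leq\binom{t-b}2-1 .
\]
\end{lemma}
\begin{proof}
Take $c$ and $C$ from Lemma~\ref{lem:incidence}. Choose an $\F$-point $f\in C$ that satisfies (b) and has the largest rank occurring in $C$, say $2b$. Let $V'=\rad(f)=\{v\in V\mid f(v,\cdot)=0\}$.

We first bound $c$ from below. The form $f$ is non-degenerate on the $2b$-dimensional space $\overline V/\overline{V'}$. For $k\leq b$, the totally-isotropic $k$-spaces of this quotient form a variety of dimension $k(2b-k)-\binom k2$. So, for $k\leq\min(b,t)$, the tuples in $X_t(f)$ whose images span a $k$-space have codimension
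\[
h(k)=2bt-\Big(k(2b-k)-\binom k2+kt\Big)=(2b-k)(t-k)+\binom k2
\]
in $\overline V^t$. These sets cover $X_t(f)$. For $k<\min(b,t)$ we have $h(k+1)-h(k)=3k+1-t-2b<0$. Hence $c\geq h(\min(b,t))$. If $b\geq t-1$, this reads $c\geq\binom t2$, contradicting $c\leq m$. Therefore $b\leq t-2$, and
\[
c\geq h(b)=\binom t2-\binom{t-b}2 .
\]

Now view forms as linear maps $\overline V\to\overline V^*$. The kernel of $f$ is $\overline{V'}$, and its image is the annihilator of $\overline{V'}$. By Observation~\ref{obs:tangent}, every form in $T_fC\leq\overline\cA$ restricts to zero on $\overline{V'}$. Since $\dim T_fC\geq\dim C$,
\[
\dim(\cA|_{V'})\leq\codim C\leq m-c\leq\binom{t-b}2-1 .
\]

Finally, by (b), $f$ has a totally-isotropic $t$-space in $\overline V$. Its image in $\overline V/\overline{V'}$ has dimension at most $b$, so $\dim V'\geq t-b$.
\end{proof}

\subsection{Step 3}
Let $\F$ be algebraically closed and $n=s+\lceil m(s-1)/2\rceil$. Since $m=(t-2)(t+1)/2$, this is the number in part (1). By (\ref{eq:ngeqt}), Lemma~\ref{lem:structure} applies. Put $m'=\binom{t-b}2-1$, and note that $m'\neq1$. By Theorem~\ref{thm:turan}, $V'$ contains a totally-isotropic $s$-space provided that
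\begin{equation}\label{eq:need}
\dim V'\geq s+\lceil m'(s-1)/2\rceil .
\end{equation}
As $\dim V'=n-2b$, it suffices that $(m-m')(s-1)\geq4b$. We have $m-m'=b(2t-b-1)/2$. So (\ref{eq:need}) holds if $b=0$, or if
\[
(2t-b-1)(s-1)\geq8 .
\]
Suppose $b\geq1$. There are three cases.
\begin{itemize}
\item If $s\geq3$, the last inequality holds because $2t-b-1\geq b+3\geq4$.
\item If $s=2$ and $t-b\geq4$, it holds because $2t-b-1\geq b+7\geq8$.
\item If $s=2$ and $t-b\in\{2,3\}$, then $m'$ is $0$ or $2$ respectively, and the right side of (\ref{eq:need}) equals $t-b$. So (\ref{eq:need}) is the inequality $\dim V'\geq t-b$ of Lemma~\ref{lem:structure}.
\end{itemize}
This proves part (1).

Next let $\F$ be any infinite field and $n=\FP_\F(s,m,2)+2(t-2)$, so that $n\geq2t-2\geq t$. Lemma~\ref{lem:structure} gives $V'$ with $\dim V'\geq\FP_\F(s,m,2)$ and $\dim(\cA|_{V'})\leq m$. This proves part (2) for infinite fields.

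\subsection{Step 4}
Over a small field there may be no general point to work with. A tuple of maximal rank serves instead, at the price of a larger codimension.

\begin{lemma}\label{lem:anyfield}
Let $\F$ be any field, and let $\phi:V\times V\to U$ be an alternating bilinear map with no complete $t$-space. Then there are $V'\leq V$ of codimension at most $2t(t-2)$, and a projection $\pi$ of $U$ onto a subspace of dimension at most $m$, such that for all $u,v\in V'$,
\[
\pi\phi(u,v)=0\quad\Longrightarrow\quad\phi(u,v)=0 .
\]
\end{lemma}
\begin{proof}
For $w\in V^t$, let $P(w)=\spn\{\phi(w_i,w_j)\mid i<j\}$. Choose $w$ so that $P=P(w)$ has maximal dimension. As $\dim P\leq m$, after reordering $w$ there is a relation
\[
\sum_{i<j}\omega_{ij}\phi(w_i,w_j)=0\qquad\text{with }\omega_{12}=1 .
\]
Let $P_0=\spn\{\phi(w_i,w_j)\mid3\leq i<j\}$, and write $P=P_0\oplus P_1$. By the relation, $P$ is spanned by $P_0$ and the vectors $\phi(w_i,w_j)$ with $i\leq2<j$. Hence $\dim P_1\leq2(t-2)$. Let $\pi:U\to P$ be any projection, and let $\pi_1:U\to P_1$ be $\pi$ followed by the projection along $P_0$. The subspace
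\[
V'=\{v\in V\mid\pi_1\phi(v,w_j)=0\text{ for all }j\in[t]\}
\]
has codimension at most $2t(t-2)$.

Let $u,v\in V'$ with $\pi\phi(u,v)=0$. For $\alpha,\beta\in\{0,1\}$, consider
\[
w'=(w_1+\alpha u,\ w_2+\beta v,\ w_3,\dots,w_t).
\]
Then $\pi_1\phi(w'_i,w'_j)=\pi_1\phi(w_i,w_j)$ for all $i<j$. So $\pi_1$ maps $P(w')$ onto $P_1$. Moreover $P_0\leq P(w')\cap\ker\pi_1$, and the maximality of $\dim P$ forces equality. The vector
\[
E_{\alpha\beta}=\sum_{i<j}\omega_{ij}\phi(w'_i,w'_j)
\]
lies in $P(w')\cap\ker\pi_1$, hence in $P_0$. It follows that $\phi(u,v)=E_{11}-E_{10}-E_{01}+E_{00}\in P$. Therefore $\phi(u,v)=\pi\phi(u,v)=0$.
\end{proof}

If $n\geq\FP_\F(s,m,2)+2t(t-2)$, then $V'$ contains a totally-isotropic $s$-space of $\pi\phi$. By the lemma, this space is totally isotropic for $\phi$. This completes part (2).

\subsection{Step 5}

\begin{lemma}\label{lem:degree}
Let $\F$ be any field and $V\neq0$. If an alternating bilinear map $\phi:V\times V\to U$ has no complete $t$-space, then $\dim\phi(x,V)\leq m$ for some non-zero $x\in V$.
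\end{lemma}
\begin{proof}
Let $W$ be a maximal complete space, and $k=\dim W$. Lines are complete, so $1\leq k\leq t-1$. Let $P=\spn\phi(W,W)$. For $v\in V$, define $M_v:W\to U/P$ by $M_vx=\phi(x,v)+P$. No $M_v$ is injective, since otherwise $W+\F v$ would be a larger complete space.

We claim that for some non-zero $x\in W$, the linear map $v\mapsto M_vx$ has rank at most $k-1$. If $\F=\F_q$, the kernels of these maps cover $V$. There are fewer than $q^k$ of them, so one has codimension less than $k$. If $\F$ is infinite, choose $v_0\in V$ with $M_{v_0}$ of maximal rank, and a non-zero $x\in\ker M_{v_0}$. This rank is also maximal over $\overline\F$. Observation~\ref{obs:tangent}, applied to the linear space of all $M_v$, gives $M_vx\in\im M_{v_0}$ for all $v$. This proves the claim.

For this $x$ we get $\dim\phi(x,V)\leq\binom k2+k-1=\binom{k+1}2-1\leq m$.
\end{proof}

Part (3) follows by induction on $s$, starting from the trivial case $s=1$. Let $n\geq(s-1)(m+1)+1$, and take $x$ from Lemma~\ref{lem:degree}. A complement of $\F x$ in $\ker\phi(x,\cdot)$ has dimension at least $(s-2)(m+1)+1$. By induction it contains a totally-isotropic $(s-1)$-space, to which we add $x$. The proof of Theorem~\ref{thm:main} is complete.\qed

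\section{Proof of Theorem~\ref{thm:multi}}\label{sec:multi}

\subsection{Proof outline}
Again only the upper bounds need proof. Let $\cA\leq\Lambda^\ell(V)$ have no complete $t$-space, and let $\phi=\phi_\cA$. The invariant $g$ of Section~\ref{subsec:dim} now takes over the role of matrix rank.
\begin{description}
\item[Step 1] shows that $g(\phi)<\binom t\ell$.
\item[Step 2] finds a totally-isotropic $s$-space whenever $n\geq s+g(\phi)B$. This gives part (2).
\item[Step 3] shows that, over an algebraically closed field, we may split $\cA$ into summands and add up the dimensions that they require.
\item[Steps 4 and 5] find a suitable splitting when $t$ is large and when $s$ is large, respectively. This gives part (1).
\end{description}
Steps 1 and 2 hold over every field and for every $\ell\geq2$.

\subsection{Step 1}

\begin{lemma}\label{lem:affine}
Let $\psi:V^k\to U$ be multilinear, and let $P\subseteq\F^a$. Let $\theta(p,v)$ be a sum of $U$-valued maps, each polynomial in $p$ and multilinear in a proper, possibly empty, subset of $v_1,\dots,v_k$. Then
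\[
\dim\{(p,v)\in P\times V^k\mid\psi(v)+\theta(p,v)=0\}\leq\dim P+kn-g(\psi).
\]
\end{lemma}
\begin{proof}
For $i=1,\dots,k$ in turn, regard the equation as a linear system in $v_i$, and delete the terms not involving $v_i$. Each old fibre is empty or a translate of the new fibre. By (D3), the dimension of the solution set does not decrease. After $k$ rounds the solution set is $P\times Z(\psi)$.
\end{proof}

The next lemma is a variant of the bounds on geometric and analytic rank in \cite[Theorem 1.2]{CY25}. We index the coordinates of $\F^{m+1}$ by $\binom{[t]}\ell$.

\begin{lemma}\label{lem:relation}
Let $\phi:V^\ell\to U$ be alternating, and let $\Omega\subseteq\Pi_{m+1}$. Suppose that every $w\in V^t$ satisfies $\sum_S\omega_S\phi(w_S)=0$ for some $\omega\in\Omega$. Then $g(\phi)\leq\dim\Omega$.
\end{lemma}
\begin{proof}
Let $\Omega_S$ consist of those $\omega\in\Omega$ whose first non-zero coordinate has index $S$. Apply Lemma~\ref{lem:affine} with variables $w_S$, and with parameters $\omega\in\Omega_S$ and $w_i\in V$ for $i\notin S$. It shows that the tuples $w$ satisfying a relation from $\Omega_S$ form a set of dimension at most $\dim\Omega_S+tn-g(\phi)$. These sets cover $V^t$, so (D2) gives $tn\leq\dim\Omega+tn-g(\phi)$.
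\end{proof}

If $\phi$ has no complete $t$-space, we may take $\Omega=\Pi_{m+1}$. Thus $g(\phi)<\binom t\ell$.

\subsection{Step 2}
We pass from $g(\phi)$ to a totally-isotropic space directly, without decomposing $\phi$.

\begin{lemma}\label{lem:iso}
An alternating map $\phi:V^\ell\to U$ with $n\geq s+g(\phi)B$ has a totally-isotropic $s$-space.
\end{lemma}
\begin{proof}
Let $X\subseteq V^s$ be defined by any family of equations of the form $\phi(v_S)=0$. We claim that imposing one more such equation lowers the dimension by at most $g(\phi)$. We may take the new equation to be $\phi(v_1,\dots,v_\ell)=0$; call the resulting set $X'$. For $0\leq j\leq\ell$, let
\[
H_j=\{(v,u)\in X\times V^\ell\mid\phi(u_1,\dots,u_j,v_{j+1},\dots,v_\ell)=0\}.
\]
Then $H_0=X'\times V^\ell$ and $H_\ell=X\times Z(\phi)$. Fix all variables except $v_j$ and $u_j$. The equations of $X$ confine $v_j$ to a set $K$ that is empty or a linear subspace. Let $L$ be the kernel of $\phi(u_1,\dots,u_{j-1},\cdot,v_{j+1},\dots,v_\ell)$. The fibres of $H_{j-1}$ and $H_j$ are $(K\cap L)\times V$ and $K\times L$, and $\dim(K\cap L)+n\geq\dim K+\dim L$. By (D3), $\dim H_{j-1}\geq\dim H_j$. Hence $\dim H_0\geq\dim H_\ell$, which is the claim.

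The set $X_s(\phi)$ is obtained from $X_{s-1}(\phi)\times V$ by imposing $B$ equations. So
\[
\dim X_s(\phi)\geq\dim X_{s-1}(\phi)+n-g(\phi)B\geq\dim X_{s-1}(\phi)+s .
\]

A linearly dependent tuple in $X_s(\phi)$ satisfies $\sum_j\lambda_jv_j=0$ for some $\lambda\in\Pi_s$. If the first non-zero coordinate of $\lambda$ has index $i$, the tuple is a polynomial function of $\lambda$ and $(v_j)_{j\neq i}\in X_{s-1}(\phi)$. By (D1) and (D2), the dependent tuples in $X_s(\phi)$ form a set of dimension at most
\[
\dim X_{s-1}(\phi)+\dim\Pi_s<\dim X_{s-1}(\phi)+s .
\]
Therefore $X_s(\phi)$ contains a linearly independent tuple.
\end{proof}

Together with Step 1, this proves part (2).

\subsection{Step 3}
For the rest of this section, $\F$ is algebraically closed. With $s$ fixed, let $\cost(\cA)$ be the least $e\geq0$ such that every $(s+e)$-dimensional subspace of $V$ contains a totally-isotropic $s$-space of $\cA$. For every space of forms $\cA$ we have
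\begin{align}
\cost(\cA)&\leq\lceil kB/\ell\rceil\quad\text{if }k\geq\max(2,\dim\cA),\label{eq:cost-dim}\\
\cost(\cA)&\leq g(\phi_\cA)B.\label{eq:cost-g}
\end{align}
The first bound is Theorem~\ref{thm:turan}. The second follows from Lemma~\ref{lem:iso}, because $g$ does not increase on restriction to a subspace $W$. Indeed, $Z(\phi_\cA)$ is a closed cone, so its intersection with $W^\ell$ has codimension at most $g(\phi_\cA)$ in $W^\ell$.

\begin{lemma}\label{lem:glue}
For $\cA_1,\cA_2\leq\Lambda^\ell(V)$, we have $\cost(\cA_1+\cA_2)\leq\cost(\cA_1)+\cost(\cA_2)$.
\end{lemma}
\begin{proof}
Let $e_i=\cost(\cA_i)$. We may assume $n=s+e_1+e_2$. We use the following facts about the Chow ring of the Grassmannian $\Gr(V,s)$, valid in every characteristic; see \cite{Kle74} and \cite[Section 14.7]{Ful98}. The product of the classes of two irreducible subvarieties is non-zero if they meet after a general translation, and is zero if they are disjoint. Classes of subvarieties, and their products, are non-negative combinations of Schubert classes $\sigma_\lambda$. Finally, $\sigma_\lambda\sigma_\mu\neq0$ if and only if $\lambda_j+\mu_{s+1-j}\leq n-s$ for all $j\in[s]$.

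The totally-isotropic $s$-spaces of $\cA_i$ form a closed subset of $\Gr(V,s)$. It meets $\Gr(W,s)$ for every $W$ of dimension $s+e_i$. Hence one of its irreducible components, say $Y_i$, does so for general $W$. The class of $\Gr(W,s)$ is $\sigma_\mu$ with $\mu_1=\dots=\mu_s=n-s-e_i$. So $[Y_i]$ involves a Schubert class $\sigma_{\lambda^{(i)}}$ all of whose parts are at most $e_i$. Since $e_1+e_2=n-s$, we get $\sigma_{\lambda^{(1)}}\sigma_{\lambda^{(2)}}\neq0$, and thus $[Y_1][Y_2]\neq0$. Any point of $Y_1\cap Y_2$ is totally isotropic for $\cA_1+\cA_2$.
\end{proof}

To prove part (1), let $n=s+\lceil mB/\ell\rceil$, and let $\cA$ have no complete $t$-space. We must show that
\begin{equation}\label{eq:goal}
\cost(\cA)\leq\lceil mB/\ell\rceil .
\end{equation}
By (\ref{eq:ngeqt}), the construction of Section~\ref{subsec:incidence} is available, and we keep its notation.

\subsection{Step 4}
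For $f\in\Lambda^\ell(V)$, define $f^\flat:V^{\ell-1}\to V^*$ by $f^\flat(v)=f(v,\cdot)$, and put $\rho(f)=g(f^\flat)$. For $\ell=2$ this is the rank of $f$. The next lemma replaces the computation of $h(k)$ in Lemma~\ref{lem:structure}.

\begin{lemma}\label{lem:excess}
If $X_t(f)$ has an irreducible component $Y$ of codimension $c<\binom t\ell$ in $V^t$, then $\rho(f)\leq\ell^2c/t$.
\end{lemma}
\begin{proof}
The connected group $\GL(t,\F)$ acts on $X_t(f)$, so it preserves $Y$. In particular $Y$ is invariant under permuting $w_1,\dots,w_t$. For $0\leq j\leq t$, let $Y_j$ be the closure of the projection of $Y$ to the first $j$ vectors, and let $d_j=\dim Y_j$. Let $b_j$ be the dimension of
\[
\spn\Big\{f^\flat(w_S)\ \Big|\ S\in\tbinom{[j]}{\ell-1}\Big\}
\]
for general $w\in Y$, and put $b=b_{t-1}$. We show that $bt/\ell\leq c$ and $\rho(f)\leq\ell b$.

Fix a family $\cS\subseteq\binom{[t-1]}{\ell-1}$ of $b$ sets such that the $f^\flat(w_S)$, $S\in\cS$, are independent on a dense open subset $Y^\circ$ of $Y$. Averaging over the $j$-subsets of $[t-1]$, and using symmetry, gives $b_j\geq b\binom j{\ell-1}/\binom{t-1}{\ell-1}$ for $j\leq t-1$. The vector $w_{j+1}$ is annihilated by all $f^\flat(w_S)$ with $S\subseteq[j]$, so $d_{j+1}-d_j\leq n-b_j$. Summing,
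\[
c\geq\sum_{j=0}^{t-1}b_j\geq b\binom t\ell\Big/\binom{t-1}{\ell-1}=\frac{bt}\ell .
\]
Since $c<\binom t\ell$, it follows that $b<\binom{t-1}{\ell-1}$. So there is $S_0\in\binom{[t-1]}{\ell-1}\setminus\cS$.

Next we bound $d_{j+1}-d_j$ from below. Consider the dense open subset of $Y_{t-1}$ on which the $f^\flat(w_S)$ span a space of dimension $b$. Its preimage in $X_t(f)$ is a vector bundle of rank $n-b$. This bundle is irreducible and contains a dense subset of the component $Y$, so its closure is $Y$. Hence $d_t-d_{t-1}=n-b$. By symmetry, $d_{j+1}-d_j$ is the transcendence degree of $\F(w_1,\dots,w_j,w_t)$ over $\F(w_1,\dots,w_j)$, inside the function field of $Y$. This is non-increasing in $j$. So $d_{j+1}-d_j\geq n-b$ for all $j<t$.

Now fix the $t-\ell+1$ vectors $w_i$, $i\notin S_0$, of some point of $Y^\circ$. Let $E\subseteq V^{\ell-1}$ be the corresponding fibre of $Y^\circ$. Then
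\[
\dim E\geq d_t-d_{t-\ell+1}\geq(\ell-1)(n-b).
\]
Every $w_{S_0}\in E$ satisfies $f^\flat(w_{S_0})=\sum_{S\in\cS}a_Sf^\flat(w_S)$ for some $a\in\F^b$. Each term on the right involves only a proper subset of the vectors in $w_{S_0}$. By Lemma~\ref{lem:affine},
\[
\dim E\leq b+(\ell-1)n-\rho(f).
\]
Comparing the two bounds gives $\rho(f)\leq\ell b\leq\ell^2c/t$.
\end{proof}

\begin{lemma}\label{lem:split}
There are $0\leq c\leq m$ and $\cT\leq\cA$ such that $\dim(\cA/\cT)\leq m-c$ and $g(\phi_\cT)\leq2\ell^2c/t$.
\end{lemma}
\begin{proof}
Take $c$ and $C$ from Lemma~\ref{lem:incidence}, and let $\cT$ be the tangent space of $C$ at a smooth point. Then $\dim(\cA/\cT)\leq m-c$. Put $\rho_0=\ell^2c/t$.

The sets $Z(f^\flat)$ are closed cones. Hence $\rho$ is subadditive, and each set $\{f\mid\rho(f)\leq k\}$ is closed; these are standard properties of geometric rank \cite{KMZ23}. By Lemma~\ref{lem:excess}, $\rho\leq\rho_0$ on a dense subset of $C$, and so on all of $C$. Thus $\rho\leq2\rho_0$ on the closure of
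\[
\{\lambda(f_1-f_2)\mid\lambda\in\F,\ f_1,f_2\in C\}.
\]
This closure contains $\cT$, because a tangent vector at a smooth point is a limit of secant vectors.

Consider $J=\{(v,f)\in V^{\ell-1}\times\cT\mid f^\flat(v)=0\}$. All its fibres over $\cT$ have codimension at most $2\rho_0$, so $\codim J\leq2\rho_0$. For fixed $v\in V^{\ell-1}$, the fibres of $J$ and of $Z(\phi_\cT)$ over $v$ are the left and right kernels of the pairing
\[
\cT\times V\to\F,\qquad(f,u)\mapsto f(v,u).
\]
These kernels have equal codimension. By (D3), $g(\phi_\cT)=\codim J\leq2\rho_0$.
\end{proof}

Suppose now that $t>2\ell^3$. Put $g=g(\phi_\cT)$ and $k=m-\ell g$. Then $\ell g\leq c(1-1/t)$. Consequently $k\geq m-c\geq\dim(\cA/\cT)$. Also $k\geq m/t\geq2$, since $m\geq\binom t2-1\geq2t$. Apply (\ref{eq:cost-g}) to $\cT$, and (\ref{eq:cost-dim}) to a complement of $\cT$ in $\cA$. By Lemma~\ref{lem:glue},
\[
\cost(\cA)\leq gB+\lceil(m-\ell g)B/\ell\rceil=\lceil mB/\ell\rceil ,
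\]
which is (\ref{eq:goal}).

\subsection{Step 5}
When $s$ is large, it is enough to save a single form, provided that the cost of doing so has lower order in $s$.

\begin{lemma}\label{lem:diff}
For every $w\in O$, we have $\cost(\cA_w)\leq2^\ell ms^{\ell-2}$.
\end{lemma}
\begin{proof}
Choose $\cS\subseteq\binom{[t]}\ell$ of size $r\leq m$ such that the $\phi(w_S)$, $S\in\cS$, are independent. After reordering $w$, we may assume $[\ell]\notin\cS$. Since $r$ is the maximal rank, Cramer's rule gives rational functions $a_S$ on $V^t$, regular at $w$, such that
\[
f(x_1,\dots,x_\ell)=\sum_{S\in\cS}a_S(x)f(x_S)\qquad\text{for all }f\in\cA .
\]
Work over $\F[\varepsilon_1,\dots,\varepsilon_\ell]/(\varepsilon_1^2,\dots,\varepsilon_\ell^2)$. Substitute $x_i=w_i+\varepsilon_iv_i$ for $i\leq\ell$, and $x_i=w_i$ for $i>\ell$. With $\varepsilon_J=\prod_{i\in J}\varepsilon_i$, write
\[
a_S(x)=\sum_{J\subseteq[\ell]}\varepsilon_J\,a_{S,J}(v_J),\qquad f(x_S)=\sum_{J\subseteq[\ell]}\varepsilon_J\,f_{S,J}(v_J).
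\]
The forms $a_{S,J}$ and $f_{S,J}$ are multilinear, and the $a_{S,J}$ do not depend on $f$. We have $f_{S,[\ell]}=0$ because $S\neq[\ell]$. For $f\in\cA_w$, we also have $f_{S,\emptyset}=f(w_S)=0$. Comparing coefficients of $\varepsilon_{[\ell]}$ gives
\begin{equation}\label{eq:diff}
f(v_1,\dots,v_\ell)=\sum_{S\in\cS}\ \sum_{\emptyset\neq J\subsetneq[\ell]}a_{S,J}(v_J)\,f_{S,[\ell]\setminus J}(v_{[\ell]\setminus J})\qquad\text{for all }f\in\cA_w .
\end{equation}

At most $2^\ell m$ forms $a_{S,J}$ occur in (\ref{eq:diff}), and each has between $1$ and $\ell-1$ arguments. Let $e=2^\ell ms^{\ell-2}$, and let $W\leq V$ have dimension $s+e$. Choose $u_1,\dots,u_s\in W$ one at a time, so that each of these forms vanishes on every subsequence of $(u_1,\dots,u_s)$ of the appropriate length. This puts at most $e$ homogeneous linear conditions on each new vector. So the vectors can be chosen linearly independent. By (\ref{eq:diff}), they span a totally-isotropic space of $\cA_w$.
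\end{proof}

Suppose that $s\geq2(2\ell)^\ell m$. If $t=\ell$, then $\cA=0$ and there is nothing to prove. So let $t>\ell$, whence $m\geq\ell\geq3$. Take $w\in O$. If $\cA_w=0$, then $\dim\cA\leq m$, and (\ref{eq:goal}) follows from (\ref{eq:cost-dim}).

Otherwise take a non-zero $f\in\cA_w$. Since $O$ is dense, there is $w'\in O$ with $f\notin\cA_{w'}$. Then $\cA_w+\cA_{w'}$ has codimension at most $m-1$ in $\cA$. By (\ref{eq:cost-dim}) and Lemmas~\ref{lem:glue} and~\ref{lem:diff},
\[
\cost(\cA)\leq2^{\ell+1}ms^{\ell-2}+\lceil(m-1)B/\ell\rceil .
\]
As $B\geq(s/\ell)^{\ell-1}$, the assumption on $s$ shows that the integer $2^{\ell+1}ms^{\ell-2}$ is at most $B/\ell$. This gives (\ref{eq:goal}), and completes the proof of Theorem~\ref{thm:multi}.\qed

\section{Applications}\label{sec:app}

\subsection{Implications in group theory}
Let $p$ be an odd prime, and let $F_{p,2,t}$ be the relatively free group of class $2$ and exponent $p$ on $t$ generators. The following statement appears in \cite[Corollary 4.2]{Qia23} under the hypothesis $n\geq st^4$.

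\begin{corollary}
Let $G$ be a finite group of class at most $2$ and exponent $p$, with $G/[G,G]\cong\mathbb Z_p^n$ and $n\geq(s-1)\binom t2+1$. Then $G$ contains a copy of $F_{p,2,t}$, or an abelian subgroup whose image in $G/[G,G]$ has rank $s$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main}(3) to the commutator map on $G/[G,G]$. The preimage in $G$ of a totally-isotropic space is abelian. Lifts of a basis of a complete $t$-space generate a quotient of $F_{p,2,t}$ of order at least $p^{t+\binom t2}=|F_{p,2,t}|$.
\end{proof}

\subsection{Implications for Grassmannians}
A subspace is \emph{anisotropic} if it contains no totally-isotropic $\ell$-space. Following \cite{Qia23}, define $\ARN_\F(s,t,\ell)$ like $\CRN_\F(s,t,\ell)$, with anisotropic spaces in place of complete ones. Geometrically, it is the least $n$ such that every linear section of $\Gr(\F^n,\ell)$ contains $\Gr(W,\ell)$ for some $s$-space $W$, or has no $\F$-point in $\Gr(W,\ell)$ for some $t$-space $W$. For $\ell=2$, the bound in \cite[Corollary 4.4]{Qia23} is $st^4$. In fact the dependence on $t$ is linear.

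\begin{corollary}
For every field $\F$ and all $s,t\geq\ell\geq2$,
\[
s-1+\frac{t-\ell}\ell\binom{s-1}{\ell-1}\leq\ARN_\F(s,t,\ell)\leq s+\big(\ell(t-\ell)+2\big)\binom{s-1}{\ell-1}.
\]
\end{corollary}
\begin{proof}
Suppose that $\phi$ has no anisotropic $t$-space. View $w\in V^t$ as a linear map $\F^t\to V$. Whether or not it is injective, some $\ell$-dimensional subspace of $\F^t$ has totally-isotropic image. So Lemma~\ref{lem:relation} applies to the set $\Omega$ of normalised Pl\"ucker vectors of $\ell$-spaces in $\F^t$. We have $\dim\Omega\leq\ell(t-\ell)$ over an infinite field, and $|\Omega|<4q^{\ell(t-\ell)}$ over $\F_q$. Lemma~\ref{lem:iso} now gives the upper bound.

Given $t-\ell$ forms, any $\ell-1$ independent vectors of a $t$-space extend within it to a totally-isotropic $\ell$-space, by solving $t-\ell$ linear equations. Hence $\ARN_\F(s,t,\ell)\geq\FP_\F(s,t-\ell,\ell)$, and (\ref{eq:count}) gives the lower bound.
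\end{proof}

\section{Discussions: Ramsey numbers as Tur\'an thresholds}\label{sec:disc}

\subsection{Fields that are not algebraically closed}
The formula of Theorem~\ref{thm:main}(1) does not hold over every field. On the real octonions, the alternating map $(x,y)\mapsto\mathrm{Im}(x\bar y)$ from $\mathbb R^8\times\mathbb R^8$ to $\mathbb R^7$ vanishes only on dependent pairs (cf.\ \cite{GQ06}). Since $7<\binom52$, it shows that $\CRN_{\mathbb R}(2,5,2)\geq9$, whereas $\CRN_{\mathbb C}(2,5,2)=7$.

For large $s$, however, the field matters essentially only through the Tur\'an problem. By (\ref{eq:count}) we have $\FP_\F(s,m,2)\geq(s-1)(m+2)/2$, and $2t(t-2)\leq4(m+2)$. So Theorem~\ref{thm:main}(2) gives
\[
1\leq\frac{\CRN_\F(s,t,2)}{\FP_\F\big(s,\binom t2-1,2\big)}\leq1+\frac8{s-1},
\]
uniformly in $t$ and $\F$. Over a general field our explicit upper and lower bounds still differ by a factor of about $2$. Closing this gap as $s\to\infty$ is equivalent to finding the asymptotics of the Feldman--Propp number in the denominator.

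\subsection{The remaining cases}
For each $\ell\geq3$, Theorem~\ref{thm:multi}(1) leaves finitely many pairs $(s,t)$ undecided. We have not tried to optimise the two thresholds, and we expect that neither is needed.

\begin{conjecture}
If $\F$ is algebraically closed, then equality holds in (\ref{eq:lower}) for all $s,t\geq\ell\geq2$.
\end{conjecture}

We know of no field and no parameters for which the inequality (\ref{eq:lower}) is strict.

\end{document}
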